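\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pq}{\mathsf{P}}
\newcommand{\Be}{\mathrm{Beta}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Moments of the half-space beta random walk]{A short proof of the moment formula for the half-space beta random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

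\begin{abstract}
We give a short and self-contained proof of the integral formula of Barraquand and Rychnovsky for the mixed moments of the heat kernel of the half-space beta random walk in random environment. Most of the original proof is spent on a many-body boundary condition. We show that, in terms of generating series, this condition follows in three lines from a parity argument and from the elementary exchange relation that also governs the bulk. The same proof applies to a version of the model with two families of inhomogeneity parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let a walker on $\Z$ jump at each time to one of its two neighbours, with a bias drawn afresh at every point of space-time. The probability of travelling between two given points is then a random variable. Its moments describe several walkers that share the environment, and therefore interact whenever they meet. Barraquand and Corwin \cite{BC} discovered that for beta distributed biases, such moments are given by contour integrals (see \cite{TLD} for point-to-point probabilities). The reason is that the interaction of $n$ walkers on one site reduces to a two-body condition, through a noncommutative binomial formula \cite{Ros,Pov}.

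\medskip
A wall makes the problem harder. For the continuous directed polymer on a half-line, it adds only a one-body condition \cite{BBC}. For the half-space beta random walk in random environment (RWRE), introduced by Barraquand and Rychnovsky \cite{BR}, it adds an $n$-body condition for every $n$. The main theorem of \cite{BR} is a moment formula for this model, and the verification of these conditions is by far the longest part of its proof.

\medskip
In this paper, we prove that theorem in full by a much shorter argument. One exchange relation between generating series (Lemma \ref{lem:exchange}) handles both the bulk and the wall. It is used once for the bulk, and twice for the wall. The proof occupies Sections \ref{sec:bethe} and \ref{sec:exchange}, and needs nothing beyond the binomial series and the residue theorem.

\subsection{The model and its moments}

We write $(a)_n=a(a+1)\cdots(a+n-1)$. The law $\Be(\alpha,\beta)$ has density proportional to $w^{\alpha-1}(1-w)^{\beta-1}$ on $(0,1)$.

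\begin{definition}[Half-space beta RWRE, \cite{BR}]\label{def:model}
Fix $\mu,\eta>0$. The environment consists of independent random variables $W_{t,x}$, for $t\in\Z$ and $x\ge1$, with
\[
W_{t,1}\sim\Be(\mu,\eta),\qquad W_{t,x}\sim\Be(\mu,\mu)\quad\text{for }x\ge2.
\]
We also set $W_{t,0}=1$. Given the environment, a walker at $x\in\Z_{\ge0}$ at time $t$ moves to $x+1$ with probability $W_{t,x}$, and to $x-1$ otherwise. Let $\Pq_{t,t'}(x,y)$ be the probability, given the environment, that a walker at $x$ at time $t$ is at $y$ at time $t'$. The symbol $\E$ stands for the average over the environment.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{BR}}]\label{thm:main}
Let $\mu,\eta>0$. For integers $t\ge0$ and $1\le x_1\le\dots\le x_k$ such that every $t+x_i$ is odd,
\begin{multline}\label{eq:main}
\E\big[\Pq_{0,t}(x_1,1)\cdots\Pq_{0,t}(x_k,1)\big]\\
=(-2)^k(\mu+\eta)_k\int_{\I\R}\frac{dz_1}{2\pi\I}\cdots\int_{\I\R}\frac{dz_k}{2\pi\I}
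\prod_{1\le i<j\le k}\frac{z_i-z_j}{z_i-z_j-1}\,\frac{z_i+z_j}{z_i+z_j+1}
\prod_{i=1}^k\frac{\psi_{t,x_i}(z_i)}{z_i+\eta},
\end{multline}
where the contours are oriented upwards and
\begin{equation}\label{eq:psi}
\psi_{t,x}(z)=\frac1z\left(\frac{z^2}{z^2-\mu^2}\right)^{t/2+1}\left(\frac{z-\mu}{z+\mu}\right)^{(x-1)/2}
=\frac{z^{t+1}}{(z+\mu)^{(t+x+1)/2}\,(z-\mu)^{(t-x+3)/2}}.
\end{equation}
\end{theorem}

The last expression in \eqref{eq:psi} is a rational function, and it is the one we use. When $t$ is odd, the middle expression agrees with it on $\I\R\setminus\{0\}$ for the principal branches.

\subsection{Relation to earlier work}

The only other proof of Theorem \ref{thm:main} that we know of is the original one. There, the $n$-body condition at the wall is reduced to the membership of an explicit polynomial in a certain subspace of a space of dimension $3^n$. This subspace is then shown to be cut out by $n+1$ linear equations involving sums over shuffles, by a dimension count that rests on an induction and nine auxiliary lemmas. Finally, the equations are checked for the polynomial at hand by a hypergeometric summation \cite[Section 3]{BR}. Here, all of this is replaced by Lemma \ref{lem:wall} and the computation \eqref{eq:threelines}. The noncommutative binomial formula, which \cite{BR} quotes, is proved along the way in the form that we need.

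\medskip
Several ingredients are not ours. The recurrence for the moments, the residue computation at time $0$, and the two symmetries of the integrand in Lemma \ref{lem:symmetries} are those of \cite{BR}, which builds on \cite{BC,BBC}. The idea of reading the two-body condition as a quadratic relation in an algebra is due to Povolotsky \cite{Pov}, and our bulk identity \eqref{eq:bulk} is a degenerate case of the binomial formula of \cite{Ros,Pov}. The quadratic relation in question defines the Jordan plane, in which many binomial identities are known (see \cite{Bea}), and we claim no priority for Lemma \ref{lem:exchange} as an identity in that algebra. Its proof, by repeated crossings followed by continuation in the number of factors, imitates fusion for vertex models \cite{KRS,CP}. What is new, to our knowledge, is the derivation of the boundary condition from this relation.

\begin{remark}
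Reflection equations for related higher spin vertex models are studied in \cite{ML}. Recently, Gavrilova and Korotkikh \cite{GK} proved boundary relations for $q$-Hahn weights, using a coideal subalgebra of a quantum loop algebra, and applied them to Littlewood identities. We do not use these results.
\end{remark}

\subsection{Inhomogeneous parameters}

It is asked in \cite[Section 1.6]{BR} whether the model remains solvable when its parameters vary in space and time, as is the case in full space \cite{Kor}. Our proof gives such an extension with no additional idea.

Let $\eta$ and $(\mu_r)_{r\in\Z}$ be positive numbers. Let $(c_t)_{t\ge0}$ be real numbers, smaller in absolute value than $\eta$ and than every $\mu_r$, such that $c_0=0$ and $c_{2r}=-c_{2r-1}$ for $r\ge1$. For $t\ge0$ and $x\ge1$ with $t+x$ odd, put $\ell=(t+x+1)/2$, $m=(t-x+3)/2$ and
\begin{equation}\label{eq:psiinhom}
\widetilde\psi_{t,x}(z)=\frac{\prod_{r=0}^t(z-c_r)}{\prod_{r=1}^{\ell}(z+\mu_r)\prod_{r=1}^{m}(z-\mu_r)},
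\end{equation}
where for $m<0$ the product $\prod_{r=1}^m$ means the inverse of $\prod_{r=m+1}^0$.

\begin{proposition}\label{prop:inhom}
Modify Definition \ref{def:model} so that, for $t\ge1$ and $t+x$ odd,
\[
W_{-t,x}\sim\begin{cases}\Be(\mu_\ell+c_t,\ \mu_m-c_t)&\text{if }x\ge2,\\ \Be(\mu_\ell+c_t,\ \eta-c_t)&\text{if }x=1.\end{cases}
\]
Then, for $t,x_1,\dots,x_k$ as in Theorem \ref{thm:main}, the moment $\E\big[\prod_{i=1}^k\Pq_{-t,0}(x_i,1)\big]$ is given by the right-hand side of \eqref{eq:main}, with $\widetilde\psi$ in place of $\psi$ and $(\mu_1+\eta)_k$ in place of $(\mu+\eta)_k$.
\end{proposition}

\subsection{Outline}

Section \ref{sec:bethe} deduces Theorem \ref{thm:main} from an identity that concerns a single site (Proposition \ref{prop:onesite}). Section \ref{sec:exchange} proves this identity. Section \ref{sec:inhom}, which is not needed for Theorem \ref{thm:main}, proves Proposition \ref{prop:inhom}.

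\section{Bethe ansatz}\label{sec:bethe}

In this section we show that the two sides of \eqref{eq:main} obey the same recurrence in $t$ and agree at $t=0$.

\subsection{Integrals as words}

Let $V$ be the vector space of rational functions of $z$ that vanish at infinity and have no pole on $\I\R$. Let $\A$ be the tensor algebra of $V$. We write $[f]$ for a function $f\in V$ regarded as an element of $\A$. Thus $\A$ is spanned by the words $[f_1]\cdots[f_k]$, which are linear in each $f_i$ and are multiplied by concatenation. Products inside a bracket are ordinary products of functions.

\begin{definition}\label{def:words}
Define a linear form on $\A$ by $\langle1\rangle=1$ and
\begin{equation}\label{eq:form}
\big\langle[f_1]\cdots[f_k]\big\rangle=(-2)^k\int_{(\I\R)^k}\Delta_k\prod_{i=1}^k\frac{f_i(z_i)}{z_i+\eta}\,\frac{dz_i}{2\pi\I},
\qquad
\Delta_k=\prod_{1\le i<j\le k}\frac{z_i^2-z_j^2}{z_i^2-(z_j+1)^2}.
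\end{equation}
For $u,v\in\A$, we write
\begin{align*}
u\equiv v&\quad\text{if }\langle wuw'\rangle=\langle wvw'\rangle\text{ for all }w,w'\in\A,\\
u\simeq v&\quad\text{if }\langle uw'\rangle=\langle vw'\rangle\text{ for all }w'\in\A.
\end{align*}
\end{definition}

In other words, $u\equiv v$ allows us to replace $u$ by $v$ anywhere in a product, and $u\simeq v$ allows us to do so at the left end. The factor $\Delta_k$ is the double product in \eqref{eq:main}. It satisfies $|\Delta_k|\le1$ on $(\I\R)^k$, and $f_i(z)/(z+\eta)=O(|z|^{-2})$, so all our integrals converge absolutely.

\subsection{Evolution equation}

Let $Z_t(x)=\Pq_{-t,0}(x,1)$. Since the law of the environment is invariant under time shifts, the families $(Z_t(x))_x$ and $(\Pq_{0,t}(x,1))_x$ have the same law. We have $Z_0(x)=\mathbf 1_{x=1}$, and conditioning on the first step gives, for $t\ge1$,
\begin{equation}\label{eq:firststep}
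Z_t(0)=Z_{t-1}(1),\qquad Z_t(x)=(1-W_{-t,x})Z_{t-1}(x-1)+W_{-t,x}Z_{t-1}(x+1)\quad(x\ge1).
\end{equation}
Set $\varphi_x(j|n)=\binom nj\E\big[(1-W_{t,x})^jW_{t,x}^{n-j}\big]$. Explicitly, $\varphi_0(j|n)=\mathbf 1_{j=0}$ and
\begin{equation}\label{eq:phi}
\varphi_1(j|n)=\binom nj\frac{(\eta)_j(\mu)_{n-j}}{(\mu+\eta)_n},\qquad
\varphi_x(j|n)=\binom nj\frac{(\mu)_j(\mu)_{n-j}}{(2\mu)_n}\quad(x\ge2).
\end{equation}
The variables $W_{-t,x}$, $x\ge1$, are independent of each other and of $Z_{t-1}$. Hence, for sites $0\le y_1<\dots<y_r$ and exponents $n_1,\dots,n_r$,
\begin{equation}\label{eq:evolution}
\E\Big[\prod_{i=1}^rZ_t(y_i)^{n_i}\Big]
=\sum_{j_1,\dots,j_r}\ \prod_{i=1}^r\varphi_{y_i}(j_i|n_i)\ \E\Big[\prod_{i=1}^rZ_{t-1}(y_i-1)^{j_i}Z_{t-1}(y_i+1)^{n_i-j_i}\Big].
\end{equation}
Here $0\le j_i\le n_i$. At the site $0$ we keep, here and below, only the term $j=0$, so that the site $-1$ never appears.

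The functions $\psi_{t,x}$ of \eqref{eq:psi}, for $t\ge0$ and $x\ge1$, belong to $V$. In accordance with \eqref{eq:firststep}, we \emph{define}
\begin{equation}\label{eq:psizero}
\psi_{t,0}=\psi_{t-1,1}\qquad\text{for odd }t\ge1.
\end{equation}
The counterpart of \eqref{eq:evolution} for the integrals comes from the following statement.

\begin{proposition}\label{prop:onesite}
Let $t\ge1$ and $x,n\ge0$, with $t+x$ odd. If $x\ne1$, then
\begin{equation}\label{eq:onesite}
[\psi_{t,x}]^n\equiv\sum_{j=0}^n\varphi_x(j|n)\,[\psi_{t-1,x-1}]^j\,[\psi_{t-1,x+1}]^{n-j}.
\end{equation}
If $x=1$, the same relation holds with $\simeq$ in place of $\equiv$.
\end{proposition}

We postpone its proof to Section \ref{sec:exchange} and first deduce the theorem.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

We prove by induction on $t\ge0$ that
\begin{equation}\label{eq:claim}
\E\big[Z_t(x_1)\cdots Z_t(x_k)\big]=(\mu+\eta)_k\,\big\langle[\psi_{t,x_1}]\cdots[\psi_{t,x_k}]\big\rangle
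\end{equation}
whenever $0\le x_1\le\dots\le x_k$ and every $t+x_i$ is odd. For $x_1\ge1$, this is \eqref{eq:main}.

\medskip
\textbf{Step 1: Initial condition.} Let $t=0$, so that the $x_i$ are odd. We must show that the right-hand side of \eqref{eq:claim} equals $\mathbf 1_{x_k=1}$. For fixed $z_1,\dots,z_{k-1}\in\I\R$, the poles of $\Delta_k$ in $z_k$ have real part $-1$, and the integrand in \eqref{eq:form} is $O(|z_k|^{-2})$. We may therefore close the $z_k$ contour to the right, and only the poles of $f_k$ contribute.

If $x_k\ge3$, then $\psi_{0,x_k}$ has no pole in the right half-plane, and the integral vanishes. Otherwise all the $x_i$ equal $1$, and $\psi_{0,1}=\chi_\mu$, where $\chi_\theta(z)=z/(z^2-\theta^2)$. For $\theta>0$, the residue of $\chi_\theta(z)/(z+\eta)$ at $\theta$ is $\frac1{2(\theta+\eta)}$, and
\[
\chi_\theta(z_i)\,\frac{z_i^2-\theta^2}{z_i^2-(\theta+1)^2}=\chi_{\theta+1}(z_i).
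\]
The closed contour is negatively oriented, so integrating over $z_k$ gives
$\langle[\chi_\theta]^k\rangle=\frac1{\theta+\eta}\langle[\chi_{\theta+1}]^{k-1}\rangle$.
Iterating, we get $\langle[\chi_\mu]^k\rangle=1/(\mu+\eta)_k$, as required.

\medskip
\textbf{Step 2: From $t-1$ to $t$.} Let $y_1<\dots<y_r$ be the distinct values among the $x_i$, and let $n_1,\dots,n_r$ be their multiplicities. We apply Proposition \ref{prop:onesite} to each block of the word $[\psi_{t,y_1}]^{n_1}\cdots[\psi_{t,y_r}]^{n_r}$. This is allowed: the $y_i$ have the same parity, so a block at the site $1$ is necessarily the leftmost one. With products written from left to right, we obtain
\begin{equation}\label{eq:evolutionwords}
\Big\langle\prod_{i=1}^r[\psi_{t,y_i}]^{n_i}\Big\rangle
=\sum_{j_1,\dots,j_r}\ \prod_{i=1}^r\varphi_{y_i}(j_i|n_i)\ \Big\langle\prod_{i=1}^r[\psi_{t-1,y_i-1}]^{j_i}[\psi_{t-1,y_i+1}]^{n_i-j_i}\Big\rangle.
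\end{equation}
Since $y_i+1\le y_{i+1}-1$, the sites in each word on the right are in nondecreasing order, and the induction hypothesis applies to these words. Comparing \eqref{eq:evolutionwords} with \eqref{eq:evolution} gives \eqref{eq:claim} at time $t$.\qed

\section{Exchange relations}\label{sec:exchange}

This section proves Proposition \ref{prop:onesite}. We treat all $n$ at once by means of the formal power series
\begin{equation}\label{eq:G}
G_\alpha(f)=(1-s[f])^{-\alpha}=\sum_{n\ge0}\frac{(\alpha)_n}{n!}\,s^n[f]^n\ \in\A[[s]],\qquad f\in V,\ \alpha\in\C.
\end{equation}
They satisfy $G_\alpha(f)G_\beta(f)=G_{\alpha+\beta}(f)$. The relations $\equiv$ and $\simeq$ between series are understood coefficient by coefficient.

\subsection{Two symmetries of the integrand}

The next lemma is all that we use about the linear form \eqref{eq:form} in this section.

\begin{lemma}\label{lem:symmetries}
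Let $h$ be a function such that $h$ and $zh$ belong to $V$.
\begin{enumerate}
\item We have $[zh][h]-[h][zh]-[h][h]\equiv0$.
\item If $h(z)/(z+\eta)$ is an odd function, then $[h]\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Placed at positions $i$ and $i+1$ of a word, this element contributes the factor $(z_i-z_{i+1}-1)h(z_i)h(z_{i+1})$ to the integrand. The function $(z_i-z_{i+1}-1)\Delta_k$ is the product of $(z_i^2-z_{i+1}^2)/(z_i+z_{i+1}+1)$ and a function symmetric in $z_i,z_{i+1}$. The integrand is thus antisymmetric in these two variables, and its integral is zero.

(2) The factor $\Delta_k$ is even in $z_1$. So for a word that begins with $[h]$, the integrand is odd in $z_1$, and its integral is zero.
\end{proof}

\subsection{Consequences for generating series}

Each part of Lemma \ref{lem:symmetries} yields one rule for the series \eqref{eq:G}.

\begin{lemma}[Exchange relation]\label{lem:exchange}
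Let $h,zh\in V$. For all $a,b,\alpha,\beta\in\C$,
\begin{equation}\label{eq:exchange}
G_\alpha\big((z+a)h\big)\,G_\beta\big((z+b)h\big)\equiv G_\beta\big((z+b+\alpha)h\big)\,G_\alpha\big((z+a-\beta)h\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $g_a=1-s[(z+a)h]$. Expanding and using Lemma \ref{lem:symmetries}(1), we find
\[
g_a\,g_b-g_{b-1}\,g_{a+1}=s^2(b-a-1)\big([zh][h]-[h][zh]-[h][h]\big)\equiv0.
\]
So two adjacent factors may cross: the index of the one moving left decreases by $1$, and the index of the one moving right increases by $1$. Moving $n$ factors across $m$ factors gives
\[
g_a^m\,g_b^n\equiv g_{b-m}^n\,g_{a+n}^m\qquad(m,n\in\Z_{\ge0}),
\]
which is \eqref{eq:exchange} for $(\alpha,\beta)=(-m,-n)$. Now let $u$ be the coefficient of a fixed power of $s$ in the difference of the two sides of \eqref{eq:exchange}. For any $w,w'\in\A$, the number $\langle wuw'\rangle$ is a polynomial in $(\alpha,\beta)$. It vanishes on $\Z_{\le0}^2$, hence identically.
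\end{proof}

\begin{lemma}\label{lem:wall}
Let $h,zh\in V$, and assume that $h(z)/(z+\eta)$ is odd. For all $a,b,\alpha\in\C$,
\[
G_\alpha\big((z+a)h\big)\simeq G_\alpha\big((z+b)h\big).
\]
\end{lemma}

\begin{proof}
Put $X_a=[(z+a)h]$. Then $X_a-X_b=(a-b)[h]$, and Lemma \ref{lem:symmetries}(1) says that $X_a[h]\equiv[h]X_{a+1}$. Therefore
\[
X_a^n-X_b^n=(a-b)\sum_{j=0}^{n-1}X_a^j\,[h]\,X_b^{n-1-j}\equiv(a-b)\,[h]\sum_{j=0}^{n-1}X_{a+1}^jX_b^{n-1-j}\simeq0,
\]
where the last step is Lemma \ref{lem:symmetries}(2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:onesite}}

For $x=0$, the statement is the definition \eqref{eq:psizero}.

\medskip
\textbf{The bulk.} Let $x\ge2$ and $h=\psi_{t,x}/z$. By \eqref{eq:psi}, we have $h,zh\in V$ and $\psi_{t-1,x\mp1}=(z\pm\mu)h$. Lemma \ref{lem:exchange} gives
\begin{equation}\label{eq:bulk}
G_{2\mu}(\psi_{t,x})=G_\mu(zh)\,G_\mu(zh)\equiv G_\mu(\psi_{t-1,x-1})\,G_\mu(\psi_{t-1,x+1}).
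\end{equation}
Take the coefficient of $s^n$ and divide by $(2\mu)_n/n!$. In view of \eqref{eq:phi}, the result is \eqref{eq:onesite}.

\medskip
\textbf{The wall.} Let $x=1$, so that $t$ is even and $t\ge2$. The function $\omega(z)=z^{t-1}/(z^2-\mu^2)^{t/2+1}$ is odd, and $\omega,z\omega,z^2\omega\in V$. By \eqref{eq:psi} and \eqref{eq:psizero},
\[
\psi_{t,1}=z^2\omega,\qquad\psi_{t-1,0}=(z+\mu)(z-\mu)\omega,\qquad\psi_{t-1,2}=z(z-\mu)\omega.
\]
We apply in turn Lemma \ref{lem:exchange} with $h=z\omega$, Lemma \ref{lem:wall} with $h=(z+\eta)\omega$, and Lemma \ref{lem:exchange} with $h=(z-\mu)\omega$:
\begin{equation}\label{eq:threelines}
\begin{aligned}
G_\eta(z^2\omega)\,G_\mu(z^2\omega)
&\equiv G_\mu\big((z+\eta)z\omega\big)\;G_\eta\big((z-\mu)z\omega\big)\\
&\simeq G_\mu\big((z+\eta)(z-\mu)\omega\big)\;G_\eta\big(z(z-\mu)\omega\big)\\
&\equiv G_\eta\big((z+\mu)(z-\mu)\omega\big)\;G_\mu\big(z(z-\mu)\omega\big).
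\end{aligned}
\end{equation}
The parameters $(\alpha,a,\beta,b)$ of \eqref{eq:exchange} are $(\eta,0,\mu,0)$ in the first line and $(\mu,\eta,\eta,0)$ in the third. We have shown that
\[
G_{\mu+\eta}(\psi_{t,1})\simeq G_\eta(\psi_{t-1,0})\,G_\mu(\psi_{t-1,2}).
\]
Taking the coefficient of $s^n$ and dividing by $(\mu+\eta)_n/n!$ gives the case $x=1$. This proves Proposition \ref{prop:onesite}, and the proof of Theorem \ref{thm:main} is complete.\qed

\section{The inhomogeneous model}\label{sec:inhom}

In this section we prove Proposition \ref{prop:inhom}. We repeat Section \ref{sec:bethe} for $Z_t(x)=\Pq_{-t,0}(x,1)$, with the functions \eqref{eq:psiinhom} and $\widetilde\psi_{t,0}=\widetilde\psi_{t-1,1}$. They belong to $V$ because $\ell+m=t+2$. Step 1 of Section \ref{sec:proofmain} applies, since $\widetilde\psi_{0,1}=\chi_{\mu_1}$, and $\widetilde\psi_{0,x}$ has no pole in the right half-plane for $x\ge3$.

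For Step 2, fix $t,x\ge1$ with $t+x$ odd. Write $c=c_t$, and let $\Be(\alpha,\beta)$ be the law of $W_{-t,x}$. The weights \eqref{eq:phi} become $\binom nj(\beta)_j(\alpha)_{n-j}/(\alpha+\beta)_n$. So it suffices to show that
\begin{equation}\label{eq:inhomgoal}
G_{\alpha+\beta}(\widetilde\psi_{t,x})\equiv G_\beta(\widetilde\psi_{t-1,x-1})\,G_\alpha(\widetilde\psi_{t-1,x+1})
\end{equation}
for $x\ge2$, and that the same holds with $\simeq$ for $x=1$.

For $x\ge2$, we have $\alpha=\mu_\ell+c$ and $\beta=\mu_m-c$. With $h=\widetilde\psi_{t,x}/(z-c)$, the two functions on the right of \eqref{eq:inhomgoal} are $(z+\mu_\ell)h$ and $(z-\mu_m)h$. Thus \eqref{eq:inhomgoal} is Lemma \ref{lem:exchange} with $a=b=-c$.

For $x=1$, we have $\ell=m$, $\alpha=\mu_\ell+c$ and $\beta=\eta-c$. Since $t$ is even, the assumptions on $(c_r)$ show that $c_{t-1}=-c$ and that $\omega=\widetilde\psi_{t,1}/(z^2-c^2)$ is odd, with $\omega,z\omega,z^2\omega\in V$. The three steps of \eqref{eq:threelines}, now with $h=(z-c)\omega$, $h=(z+\eta)\omega$ and $h=(z-\mu_\ell)\omega$, give
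\begin{align*}
G_\beta(\widetilde\psi_{t,1})\,G_\alpha(\widetilde\psi_{t,1})
&\equiv G_\alpha\big((z+\eta)(z-c)\omega\big)\;G_\beta\big((z-\mu_\ell)(z-c)\omega\big)\\
&\simeq G_\alpha\big((z+\eta)(z-\mu_\ell)\omega\big)\;G_\beta\big((z-c)(z-\mu_\ell)\omega\big)\\
&\equiv G_\beta\big((z+\mu_\ell)(z-\mu_\ell)\omega\big)\;G_\alpha\big((z+c)(z-\mu_\ell)\omega\big).
\end{align*}
The two functions in the last line are $\widetilde\psi_{t-2,1}=\widetilde\psi_{t-1,0}$ and $\widetilde\psi_{t-1,2}$, which concludes the proof.\qed

\begin{thebibliography}{KRS81}

\bibitem[BC17]{BC}
G.~Barraquand and I.~Corwin, \emph{Random-walk in Beta-distributed random environment}, Probab. Theory Related Fields \textbf{167} (2017), 1057--1116.

\bibitem[BR22]{BR}
G.~Barraquand and M.~Rychnovsky, \emph{Random walk on nonnegative integers in beta distributed random environment}, arXiv:2201.07270 (2022).

\bibitem[Bea24]{Bea}
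K.~Beauduin, \emph{Old and new powerful tools for the normal ordering problem and noncommutative binomials}, arXiv:2405.03001 (2024).

\bibitem[BBC16]{BBC}
A.~Borodin, A.~Bufetov and I.~Corwin, \emph{Directed random polymers via nested contour integrals}, Ann. Physics \textbf{368} (2016), 191--247.

\bibitem[CP16]{CP}
I.~Corwin and L.~Petrov, \emph{Stochastic higher spin vertex models on the line}, Comm. Math. Phys. \textbf{343} (2016), 651--700.

\bibitem[GK26]{GK}
S.~Gavrilova and S.~Korotkikh, \emph{Reflection equations and Littlewood identities for spin Hall-Littlewood and $q$-Whittaker functions}, arXiv:2610.36644 (2026).

\bibitem[Kor21]{Kor}
S.~Korotkikh, \emph{Hidden diagonal integrability of $q$-Hahn vertex model and Beta polymer model}, arXiv:2105.05058 (2021).

\bibitem[KRS81]{KRS}
P.~P.~Kulish, N.~Yu.~Reshetikhin and E.~K.~Sklyanin, \emph{Yang-Baxter equation and representation theory: I}, Lett. Math. Phys. \textbf{5} (1981), 393--403.

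\bibitem[ML19]{ML}
V.~V.~Mangazeev and X.~Lu, \emph{Boundary matrices for the higher spin six vertex model}, Nuclear Phys. B \textbf{945} (2019), 114665.

\bibitem[Pov13]{Pov}
A.~M.~Povolotsky, \emph{On the integrability of zero-range chipping models with factorized steady states}, J. Phys. A \textbf{46} (2013), 465205.

\bibitem[Ros00]{Ros}
H.~Rosengren, \emph{A non-commutative binomial formula}, J. Geom. Phys. \textbf{32} (2000), 349--363.

\bibitem[TLD16]{TLD}
T.~Thiery and P.~Le~Doussal, \emph{Exact solution for a random walk in a time-dependent 1D random environment: the point-to-point Beta polymer}, arXiv:1605.07538 (2016).

\end{thebibliography}
\end{document}
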